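\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{hyp}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem{nb}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\en}{\vartheta}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\pp}{\bm\pi}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\sH}{\mathsf H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\PP}{\mathbb P}
\newcommand{\Lt}{\widetilde L}
\newcommand{\tih}{\widetilde h}
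\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nt}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[Fluid limit of nearly elastic hard spheres]{A short proof of the Navier--Stokes limit for nearly elastic granular hard spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alonso, Lods and Tristani showed that the homogeneous cooling state of a gas of nearly elastic hard spheres is stable uniformly in the Knudsen number, and that its fluctuations converge to a forced incompressible Navier--Stokes--Fourier system. We give a short proof of both statements. The only result we take from kinetic theory is the spectral gap of the linearized elastic collision operator. The proof uses no spectral analysis of the inelastic problem, no velocity derivative in the main estimate, and no nonlinear estimate with Gaussian weight. It applies to every integrable angular kernel and gives the optimal rate of decay.
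\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Rigorous passages from kinetic to fluid equations usually rest on the conservation of energy and on the $H$-theorem. A granular gas has neither. Alonso, Lods and Tristani \cite{ALT} nevertheless derived an incompressible fluid model from the inelastic Boltzmann equation, in the regime where the inelasticity is of the order of the squared Knudsen number. The purpose of this paper is to reach their theorems by a much shorter route.

\subsection{The Boltzmann equation for granular gases}
Let $d\ge2$, and let $\alpha\in(0,1]$ be the restitution coefficient. The collision operator is the symmetric bilinear map defined by
\begin{equation}\label{Q}
\int Q_\alpha(f,g)\psi\dd v=\frac12\iiint f(v_*)g(v)\,|y|\,b(\sigma\cdot\hat y)\big[\psi(v')+\psi(v_*')-\psi(v)-\psi(v_*)\big]\dd\sigma\dd v_*\dd v,
\end{equation}
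where $\sigma\in\Sp$, $y=v-v_*$, $\hat y=y/|y|$ and
\[
v'=v+\tfrac{1+\alpha}4(|y|\sigma-y),\qquad v_*'=v+v_*-v'.
\]
We assume only that $b\ge0$ and $\int_{\Sp}b(\sigma_1)\dd\sigma=1$. Write $\av f=\int f\dd v$. Collisions preserve mass and momentum. They dissipate energy according to
\begin{equation}\label{Gamma}
\av{|v|^2Q_\alpha(f,g)}=-(1-\alpha^2)\Gamma(f,g),\qquad
\Gamma(f,g)=\gamma_0\iint f(v_*)g(v)|v-v_*|^3\dd v_*\dd v,
\end{equation}
with $\gamma_0=\frac18\int(1-\sigma_1)b(\sigma_1)\dd\sigma>0$.

\subsection{Navier--Stokes scaling and homogeneous cooling state}
Let $\e$ be the Knudsen number, and set
\[
\kappa=1-\alpha,\qquad \lambda=\kappa/\e^2,\qquad Df=\nabla_v\cdot(vf).
\]
In diffusive scaling and self-similar variables, the freely cooling gas is described by
\begin{equation}\label{BE0}
\e^2\partial_tf+\e\,v\cdot\nabla_xf+\kappa Df=Q_\alpha(f,f),\qquad f(0)=F_{\rm in}.
\end{equation}
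Here $x$ belongs to $\T^d=\R^d/(2\pi\mathbb Z)^d$, which carries the normalized measure. The nearly elastic regime is the following.

\begin{hyp}\label{hyp}
One has $\alpha=\alpha(\e)<1$, and $\lambda=(1-\alpha(\e))/\e^2\to\lambda_0\ge0$ as $\e\to0$.
\end{hyp}

Let $M$ be the centered Maxwellian of unit mass whose temperature $\en$ is determined by
\begin{equation}\label{theta}
\Gamma(M,M)=d\en .
\end{equation}
Put $\varpi(v)=(1+|v|^2)^{1/2}$, and let $L^1_q$ and $W^{k,1}_q$ be the Lebesgue and Sobolev spaces in $v$ with weight $\varpi^q$.

\begin{prop}\label{prop:G}
There is $r_0>0$ such that, for small $\kappa>0$, the problem
\[
Q_\alpha(G,G)=\kappa DG,\qquad\av G=1,\qquad\|G-M\|_{L^1_4}\le r_0
\]
has exactly one solution $G=G_\alpha$. It has zero momentum, and $\|G_\alpha-M\|_{W^{k,1}_q}=O(\kappa)$ as $\kappa\to0$, for all $k$ and $q$.
\end{prop}

This is the homogeneous cooling state used in \cite{ALT}. It was constructed by Mischler and Mouhot, who also proved its global uniqueness, under further conditions on $b$ \cite[Theorem 1.1]{MM}. We prove the proposition in Appendix \ref{app} so as not to restrict $b$.

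\subsection{Main results}
Fix integers $m,k$ and a real number $q$ with
\[
m>d/2,\qquad 0\le k\le m,\qquad q\ge3 .
\]
Let $X$ be the space with norm
\[
\|h\|_X=\sum_{|\beta|\le k}\int\|\partial_v^\beta h(\cdot,v)\|_{H^{m-|\beta|}(\T^d)}\,\varpi(v)^q\dd v ,
\]
and let $X_1$ be the same space with $q+1$ in place of $q$.

\begin{theo}\label{theo:cauchy}
There are $\e_*,\lambda_*,\eta_*,C>0$, depending only on $d,b,m,k,q$, with the following property. Let $0<\e\le\e_*$, $0<\lambda\le\lambda_*$ and $0<\eta\le\eta_*$. Suppose that $F_{\rm in}$ has total mass $1$ and total momentum $0$, and that $\|F_{\rm in}-G_\alpha\|_X\le\e\eta$. Then \eqref{BE0} has a unique solution $f\in C([0,\infty);X)\cap L^1_{\rm loc}([0,\infty);X_1)$. For all $t\ge0$,
\[
\|f(t)-G_\alpha\|_X\le C\e\eta\,e^{-\lambda t},\qquad
\int_0^t\|f(s)-G_\alpha\|_{X_1}\dd s\le C\e\eta\,\big(1+\min\{t,1/\lambda\}\big).
\]
\end{theo}

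Let $\sH=L^2(M^{-1}\mathrm dv)$ and $\cH=L^2(M^{-1}\mathrm dv;H^m(\T^d))$. The orthogonal projection $\pp$ of $\sH$ onto the span of $M$, $v_iM$, $|v|^2M$ extends to $L^1_2$. We write
\begin{equation}\label{pi}
\pp h=\big(\varrho+u\cdot v+\tfrac12\theta(|v|^2-d\en)\big)M,\qquad h^\perp=h-\pp h ,
\end{equation}
and call $(\varrho,u,\theta)$ the fields of $h$. The Leray projection is denoted by $\PP$.

\begin{theo}\label{theo:hydro}
Let Assumption \ref{hyp} hold with $\lambda_0<\lambda_*$, and let $f_\e=G_\alpha+\e h_\e$ be solutions given by Theorem \ref{theo:cauchy}. Suppose that the fields of $h_\e(0)$ converge in $H^m$ to $(\varrho_0,u_0,\theta_0)$, and that
\begin{equation}\label{energy0}
\e^{-1}\Big(\int\av{|v|^2f_\e(0)}\dd x-d\en\Big)\longrightarrow0 .
\end{equation}
Then, for every $T>0$, as $\e\to0$,
\[
h_\e^\perp\to0\ \text{ in }L^1(0,T;X_1),\qquad \pp h_\e\rightharpoonup\bm h=\pp\bm h\ \text{ weakly-$*$ in }L^\infty(0,T;\cH).
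\]
The fields of $\bm h$ are the unique solution in $L^\infty(0,T;H^m)\cap C([0,T];H^{m-1})$ of
\begin{equation}\label{NSF}
\begin{cases}
\partial_tu-\dfrac\nu\en\Delta u+\en\,u\cdot\nabla u+\nabla p=\lambda_0u,\\[6pt]
\partial_t\theta-\dfrac\gamma{\en^2}\Delta\theta+\en\,u\cdot\nabla\theta=\dfrac{d}{d+2}\lambda_0\theta,\\[6pt]
\dv u=0,\qquad\varrho+\en\theta=0,
\end{cases}
\end{equation}
with $u(0)=\PP u_0$ and $\theta(0)=\frac d{d+2}\theta_0-\frac2{(d+2)\en}\varrho_0$. The constants $\nu,\gamma>0$ are given by \eqref{nugamma}.
\end{theo}

These statements contain the main results of \cite{ALT}: Theorems 1.3 and 1.4 there, in their precise forms 5.1, 6.1 and 6.4. That paper assumes in addition that $m>d$, that $k\le m-1$ and that $b$ satisfies a further integrability condition. For the limit it takes $k\ge1$ and $q\ge5$. Three points complete the comparison.

\begin{nb}[The rate]
The rate in \cite{ALT} is $\e^{-2}\mu_\alpha$. Here $-\mu_\alpha$ is the only eigenvalue near $0$ of $2Q_\alpha(G_\alpha,\cdot)-\kappa D$ on functions with zero mass and momentum. By \eqref{eig} below, $\mu_\alpha=\kappa$ exactly, so this rate is $\lambda$. It cannot be improved, because $s^dG_\alpha(sv)$ solves \eqref{BE0} for $s=1+\delta e^{-\lambda t}$. The a priori estimate of \cite[Section 4]{ALT} and the statement in \cite{ALT2} give the rates $(1-r)\lambda$ with $r>0$.
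\end{nb}

\begin{nb}[The initial energy]
In \cite{ALT} the initial energy does not depend on $\e$. It then equals $d\en$, since $f_\e(0)\to M$, and \eqref{energy0} holds.
\end{nb}

\begin{nb}[The forcing]
In \cite{ALT} the coefficient in the second line of \eqref{NSF} is written $\lambda_0\bar c\sqrt\en/(2(d+2))$, for some $\bar c>0$ depending on $b$. Thus $\bar c=2d/\sqrt\en$. The expression for $\bar c$ inside the proof there is twice this one, because a factor $\frac12$ is omitted from the collision term of the energy balance.
\end{nb}

\subsection{Earlier work}
For elastic collisions, the incompressible limit was formulated by Bardos, Golse and Levermore \cite{BGL} and proved for renormalized solutions by Golse and Saint-Raymond \cite{GSR}. Strong solutions with Gaussian decay were treated by spectral methods in \cite{BU} and by energy methods in \cite{Guo,Br}. For polynomial decay, Briant, Merino-Aceituno and Mouhot \cite{BMM} split the solution into a polynomial part and a Gaussian part, using the decomposition of the linearized operator from \cite{Mo,GMM}. Splittings of this kind go back to Caflisch \cite{Ca}. Later refinements for energy-conserving equations include \cite{Ge,GL}.

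For granular gases, the only proof we know is that of \cite{ALT}, which is sketched again in \cite{ALT2}. It builds on \cite{MM,Tr,BMM} and has four main ingredients:
\begin{itemize}
\item quantitative comparisons of $Q_\alpha$ with $Q_1$ in several scales of Sobolev spaces;
\item a spectral perturbation theory for the inhomogeneous linearized operator;
\item the nonlinear Gaussian estimates of \cite{Br,BMM}, which involve velocity derivatives;
\item an iteration scheme for a coupled nonlinear system.
\end{itemize}
None of these is used below, and we rely on no statement from \cite{ALT}.

\subsection{Notations}
The constants $C,c>0$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on $d,b,m,k,q$. Differential inequalities are meant in the sense of distributions in time. We set
\[
\cT=\e^{-1}v\cdot\nabla_x,\qquad L_\alpha=2Q_\alpha(M,\cdot),\qquad L=L_1,\qquad\Sigma=|\cdot|*M .
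\]
The function $\Sigma$ is comparable to $\varpi$, and its derivatives of positive order are bounded. We write $E$ and $E_1$ for $X$ and $X_1$ when $(k,q)=(0,3)$. The space $\cH$ embeds in $L^1_q(H^m)$ for every $q$. On $\Ran\pp$ all these norms are equivalent to the $H^m$ norm of the fields, and we often omit the subscript.

With $f=G+\e h$, equation \eqref{BE0} becomes
\begin{equation}\label{BE}
(\partial_t+\cT+\lambda D)h=\e^{-2}L_\alpha h+\cN(h),\qquad
\cN(h)=2\e^{-2}Q_\alpha(G-M,h)+\e^{-1}Q_\alpha(h,h).
\end{equation}
Zero total mass and zero total momentum are preserved, since $\ddt\int\av{vh}\dd x=\lambda\int\av{vh}\dd x$.

\subsection{Strategy of the proof}
As in \cite{BMM,ALT}, we write $L_\alpha=A+B_\alpha$ with $B_\alpha$ dissipative, and we split the solution into a polynomial part $g$ and a Gaussian part $z$. The simplification comes from the following choices.

(1) \emph{The equation for $z$ is linear and elastic.} The whole nonlinearity and the defect $L_\alpha-L$ are put in the equation for $g$. Then $g$ is only $O(\e)$, and the source $\e^{-2}Ag$ of $z$ has size $1/\e$. The energy method tolerates such a source if it is microscopic. We make it so, up to terms controlled by the dissipation, by adding to $z$ the low frequencies of $\pp g$. As a result, continuity of the collision kernel in $\alpha$, with no rate, is enough.

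(2) \emph{The drift is a skew-adjoint operator on $\sH$ plus a multiplication by a polynomial.} We keep the first in the equation for $z$ and move the second to the equation for $g$. Hence $z$ is never differentiated in $v$.

(3) \emph{The slow mode is explicit.} It is $DG$, as is known in the physics literature \cite{BDR}. Its amplitude obeys a scalar differential equation, which replaces the spectral analysis.

(4) \emph{The operator $A$ has finite rank.} A partition of unity constructs it. The same operator gives the velocity derivatives, the higher moments, the constitutive laws and the cooling state.

We have not found (1) and (2) in the literature. The linear estimate for $z$ uses a compensating function in the manner of Kawashima \cite{Ka}; see also \cite{Guo,DMS}. The passage to the limit follows \cite{BGL}, with the treatment of acoustic waves due to Lions and Masmoudi \cite{LM}.

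\subsection{Organization of the paper}
Sections \ref{sec:coll} and \ref{sec:lin} contain the linear tools and do not involve $G$. Section \ref{sec:non} proves the main estimate, in the space $E$. Theorems \ref{theo:cauchy} and \ref{theo:hydro} are deduced from it in Sections \ref{sec:cauchy} and \ref{sec:hydro}.

\section{Useful results about the collision operator}\label{sec:coll}

\subsection{Elementary estimates}
For $z\in L^1_{q+1}$ and $w\in\R^d$, define a signed measure $K^z_\alpha(w)$ by
\[
\int\psi\dd K^z_\alpha(w)=\iint z(v_*)|y|\,b(\sigma\cdot\hat y)\big[\psi(v')+\psi(v'_*)-\psi(v_*)\big]\dd\sigma\dd v_*,\qquad v=w .
\]
We write $K_\alpha=K_\alpha^M$. By \eqref{Q},
\begin{equation}\label{kernel}
2Q_\alpha(z,h)=\int K^z_\alpha(w)h(w)\dd w-(|\cdot|*z)\,h .
\end{equation}
The next lemma combines the change of variables $v_*\mapsto v'$ (see \cite{MMR}) with a limiting form of Povzner's inequality (compare \cite{GMM}).

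\begin{lem}\label{lem:K}
The map $(\alpha,w)\mapsto K^z_\alpha(w)$ is continuous from $[0,1]\times\R^d$ to $L^1_q$, and
\begin{equation}\label{Kbound}
\|K_\alpha^z(w)\|_{L^1_q}\lesssim\varpi(w)^{q+1}\|z\|_{L^1}+\|z\|_{L^1_{q+1}} .
\end{equation}
Moreover,
\begin{equation}\label{povzner}
\limsup_{\alpha\to1,\ |w|\to\infty}\frac{\|K_\alpha(w)\|_{L^1_q}}{\Sigma(w)\varpi(w)^q}<1 .
\end{equation}
\end{lem}

\begin{proof}
Since $|v'|^2+|v_*'|^2\le|v|^2+|v_*|^2$, the bound \eqref{Kbound} holds for the weighted total variation. To prove continuity we may therefore take $z\in C_c$. The weight then plays no role, and the term with $\psi(v_*)$ is clearly continuous.

Fix $\sigma$ and put $c=\frac{1+\alpha}4\in[\frac14,\frac12]$. As functions of $y=w-v_*$, the velocities
\[
v'=w+c(|y|\sigma-y),\qquad v'_*=w-(1-c)y-c|y|\sigma
\]
have Jacobians of modulus $c^d(1-\sigma\cdot\hat y)$ and $(1-c)^{d-1}(1-c+c\,\sigma\cdot\hat y)$. Off the line $\R\sigma$, they are thus local diffeomorphisms depending smoothly on $(\alpha,w)$. By the change of variables formula, the image of a continuous density with small support off this line is an $L^1$ function depending continuously on $(\alpha,w)$. Such densities span a dense subspace of $L^1$, and taking images does not increase the $L^1$ norm. So the same holds for the density $z(w-y)|y|b(\sigma\cdot\hat y)$, which is itself continuous in $w$ with values in $L^1$. Integration in $\sigma$ gives the continuity.

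Now fix $v_*$ and $s=\sigma\cdot\hat y$, and let $\alpha\to1$ and $|w|\to\infty$. Then $|v'|^2/|w|^2\to\frac{1+s}2$, $|v'_*|^2/|w|^2\to\frac{1-s}2$ and $\Sigma(w)/|w|\to1$. By dominated convergence, the left side of \eqref{povzner} is at most
\[
\int b(\sigma_1)\Big[\big(\tfrac{1+\sigma_1}2\big)^{q/2}+\big(\tfrac{1-\sigma_1}2\big)^{q/2}\Big]\dd\sigma,
\]
which is less than $1$ because $q>2$.
\end{proof}

The operator $Q_\alpha$ commutes with translations in $v$ and is homogeneous of degree one under dilations. Differentiating these symmetries gives Leibniz's rule for $\partial_v^\beta Q_\alpha(f,g)$, and the identity
\begin{equation}\label{dil}
2Q_\alpha(f,Df)=(D-1)Q_\alpha(f,f).
\end{equation}

\begin{lem}\label{lem:Q}
Uniformly in $\alpha$,
\begin{equation}\label{bil}
\|Q_\alpha(f,g)\|_X\lesssim\|f\|_X\|g\|_{X_1}+\|f\|_{X_1}\|g\|_X,\qquad\|\pp Q_\alpha(f,g)\|\lesssim\kappa\|f\|_E\|g\|_E .
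\end{equation}
In every space $W^{k,1}_q$, one has $Q_\alpha(M,M)=O(\kappa)$. Consequently $\|L_\alpha\pp h\|_X\lesssim\kappa\|\pp h\|$.
\end{lem}

\begin{proof}
By Minkowski's inequality, the bound behind \eqref{Kbound} applies equally to functions of $v$ with values in a Sobolev space in $x$. The first estimate then follows from Leibniz's rule and the product law $H^{m-i}\cdot H^{m-j}\subset H^{m-i-j}$, valid for $i+j\le m$ since $m>d/2$. The second follows from \eqref{Gamma}.

Let $M_\tau$ be the centered Maxwellian of unit mass and temperature $\tau$. With $V=\frac12(v+v_*)$, we have $M(v)M(v_*)=M_{\en/2}(V)M_{2\en}(y)$. After collision the velocities are $V\pm y'/2$, where $|y'|=s|y|$ and $s=s(\sigma\cdot\hat y)\in[\alpha,1]$. For a fixed value of $\sigma\cdot\hat y$, the law of $y'$ is rotation invariant, so it is the law of $sy$. Hence
\[
Q_\alpha(M,M)=\int b(\sigma_1)\big(P_{s(\sigma_1)}-P_1\big)\dd\sigma,\qquad P_s(v)=\int M_{\en/2}(v-sy/2)\,|y|\,M_{2\en}(y)\dd y .
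\]
The map $s\mapsto P_s$ is Lipschitz from $[0,1]$ to $W^{k,1}_q$, so $Q_\alpha(M,M)=O(\kappa)$. Finally, $\Ran\pp$ is spanned by $M$, $\partial_iM$ and $DM$. The operator $L_\alpha$ sends these functions to $2Q_\alpha(M,M)$, $\partial_iQ_\alpha(M,M)$ and $(D-1)Q_\alpha(M,M)$.
\end{proof}

\subsection{The elastic linearized operator}
For elastic collisions with kernel $\mathcal B$, the Dirichlet form of the linearized operator at $\varphi M$ is
\[
\mathcal I_{\mathcal B}(\varphi)=\frac14\iiint\mathcal B\,M(v)M(v_*)\,|\varphi(v')+\varphi(v'_*)-\varphi(v)-\varphi(v_*)|^2\dd\sigma\dd v_*\dd v .
\]
We use the following case of \cite[Theorem 1.1]{BM}.

\begin{theo}[Baranger--Mouhot]\label{theo:BM}
Let $\mathcal B=\Phi(|v-v_*|)$, where $\Phi\ge0$ is bounded below by a positive constant near infinity. Then there is $c_\Phi>0$ such that $\mathcal I_{\mathcal B}(\varphi)\ge c_\Phi\|(\varphi M)^\perp\|_\sH^2$ for all $\varphi M\in\sH$.
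\end{theo}

The conclusion extends to $\mathcal B=\Phi\,b$. Indeed, convolution with $b$ multiplies the spherical harmonics of degree $j$ by $b_j=\int b(\sigma_1)p_j(\sigma_1)\dd\sigma$, where $p_j$ is the zonal polynomial with $p_j(1)=1$. Since $b_j<1$ for $j\ge1$ and $b_j\to0$, there is $c>0$ with
\[
\iint b(\sigma\cdot e)|\Psi(\sigma)-\Psi(e)|^2\dd\sigma\dd e\ge c\iint|\Psi(\sigma)-\Psi(e)|^2\dd\sigma\dd e .
\]
Apply this to $\Psi(e)=\varphi(V+re/2)+\varphi(V-re/2)$, and integrate in the center of mass $V$ and in $r=|y|$.

In particular, $L$ defines a nonpositive self-adjoint operator on $\sH$, with a bounded inverse $L^{-1}$ on $\sH\cap\ker\pp$. It is convenient to work with a bounded version of $L$. For $\e\le1$, let $\Lt$ be obtained from $L$ by replacing the factor $|y|$ with $\min(|y|,1/\e)$.

\begin{lem}\label{lem:Lt}
The operator $\Lt$ is bounded and self-adjoint on $\sH$, and $\Lt\pp=0$. Uniformly in $\e$, one has $-(\Lt z,z)_\sH\ge\mu_0\|z^\perp\|_\sH^2$ with $\mu_0>0$, and $\Lt(pM)$ is bounded in $\sH$ for each polynomial $p$. Moreover,
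\begin{equation}\label{defect}
\|(L_\alpha-\Lt)z\|_E\le\omega\|z^\perp\|_\cH+C\kappa\|z\|_\cH,
\end{equation}
where $\omega=\omega(\e,\kappa)\to0$ as $(\e,\kappa)\to0$.
\end{lem}

\begin{proof}
The kernel of $\Lt$ lies between $\min(|y|,1)b$ and $b/\e$, which gives the gap and the boundedness. The pointwise bound $|\Lt(pM)|\le C_p\varpi^{1+\deg p}M$ is immediate. For \eqref{defect}, the part $\pp z$ is covered by Lemma \ref{lem:Q}. Since $|y|-\min(|y|,1/\e)\le\e|y|^2$, the remaining part satisfies
\[
\|(L_\alpha-\Lt)z^\perp\|_E\le\Big(\sup_w\frac{\|K_\alpha(w)-K_1(w)\|_{L^1_3}}{\varpi(w)^5}+C\e\Big)\|z^\perp\|_{L^1_5(H^m)} .
\]
The supremum tends to $0$ with $\kappa$, by \eqref{Kbound} for large $w$ and by continuity for bounded $w$.
\end{proof}

\subsection{Decomposition of $L_\alpha$}

\begin{lem}\label{lem:A}
There are $\rho<1$ and an operator $Ah=\sum_{j=1}^N\varphi_j\av{\psi_jh}$, with $\varphi_j,\psi_j\in C_c^\infty(\R^d)$, such that for small $\kappa$ and all $s\ge0$,
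\[
\|(L_\alpha+\Sigma-A)h\|_{L^1_q(H^s)}\le\rho\,\|\Sigma h\|_{L^1_q(H^s)} .
\]
\end{lem}

\begin{proof}
By \eqref{povzner} there are $\rho\in(0,1)$ and $R$ such that $\|K_\alpha(w)\|_{L^1_q}\le\rho\Sigma(w)\varpi(w)^q$ for $|w|\ge R$ and small $\kappa$. Choose $\psi_j\ge0$ with $\sum\psi_j\le1$, with equality on $\{|w|\le R\}$. If their supports are small enough, continuity gives $\varphi_j\in C_c^\infty$ such that $\|K_\alpha(w)-\varphi_j\|_{L^1_q}\le\rho\inf\Sigma$ for $w\in\operatorname{supp}\psi_j$ and small $\kappa$. By \eqref{kernel}, the operator $L_\alpha+\Sigma-A$ has kernel
\[
\Big(1-\sum_j\psi_j(w)\Big)K_\alpha(w)+\sum_j\psi_j(w)\big(K_\alpha(w)-\varphi_j\big).
\]
This is a convex combination of functions of norm at most $\rho\Sigma(w)\varpi(w)^q$. Minkowski's inequality concludes the proof.
\end{proof}

We put $B_\alpha=L_\alpha-A$. The operator $A$ depends on $q$ but not on $\alpha$. It is bounded from $L^1_v(H^m)$ to $X$ and to $\cH$.

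\section{Linear theory in the weakly inelastic regime}\label{sec:lin}

\subsection{The damped equation}
From now on the terms of order $\beta$ in the norms of $X$ and $X_1$ carry a factor $\delta^{|\beta|}$, with $\delta>0$ fixed in the next proof. We also take $\Sigma\varpi^q$ as the weight of $X_1$. These norms are equivalent to the previous ones.

\begin{prop}\label{prop:B}
There is $\mu_1>0$ such that the following holds for $\e\le1$ and small $\kappa\ge0$. Given $g(0)\in X$ and $R\in L^1(0,T;X)$, the equation
\[
(\partial_t+\cT+\lambda D)g=\e^{-2}B_\alpha g+R
\]
has a unique solution $g\in C([0,T];X)\cap L^1(0,T;X_1)$, and
\begin{equation}\label{damp}
\ddt\|g\|_X+\frac{\mu_1}{\e^2}\|g\|_{X_1}\le\|R\|_X .
\end{equation}
\end{prop}

\begin{proof}
First replace $B_\alpha$ by $-\Sigma$. The equation is then solved along the characteristics $\dot x=v/\e$, $\dot v=\lambda v$, which act on $x$ by translations. So $\|g(t,\cdot,v)\|_{H^s}$ is a subsolution of $(\partial_t+\lambda D+\e^{-2}\Sigma)\psi=\|R\|_{H^s}$. Integrate against $\varpi^q$ and use $v\cdot\nabla\varpi^q\le q\varpi^q$. For $k=0$ this gives \eqref{damp} with $1-C\kappa$ in place of $\mu_1$.

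The derivative $\partial_v^\beta g$ solves the same equation with three more terms. One is the damping $-\lambda|\beta|\partial_v^\beta g$. The others are $-[\partial_v^\beta,\cT]g$ and $-\e^{-2}[\partial_v^\beta,\Sigma]g$. They contain fewer $v$-derivatives and no more derivatives in total, so they contribute at most $C\delta\e^{-2}\|g\|_{X_1}$. By induction on $|\beta|$, we obtain \eqref{damp} with $1-C\kappa-C\delta$ in place of $\mu_1$.

The commutators of $\partial_v^\beta$ with $L_\alpha$ and $A$ are also of lower order, by Leibniz's rule and by integration by parts respectively. Hence Lemma \ref{lem:A} gives
\[
\|(B_\alpha+\Sigma)g\|_X\le(\rho+C\delta)\|g\|_{X_1}.
\]
Take $\delta$ and $\kappa$ so small that $1-\rho-C\kappa-2C\delta\ge\mu_1:=(1-\rho)/2$. Treating $\e^{-2}(B_\alpha+\Sigma)g$ as a source defines a contraction of $L^1(0,T;X_1)$, whose fixed point satisfies \eqref{damp}.
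\end{proof}

\subsection{The stationary equation}

\begin{cor}\label{cor:stat}
For small $\kappa\ge0$ and $r\in W^{k,1}_q$, the equation $(\kappa D-B_\alpha)w=r$ has a unique solution $w\in W^{k,1}_{q+1}$, and $\|w\|_{W^{k,1}_{q+1}}\lesssim\|r\|_{W^{k,1}_q}$.
\end{cor}

\begin{proof}
Use Proposition \ref{prop:B} with $\e=1$, for functions independent of $x$. The solution with $g(0)=r$ and $R=0$ yields $w=\int_0^\infty g\dd t$. Conversely, any solution $w$ is a constant solution with $R=r$, so \eqref{damp} gives the bound and the uniqueness.
\end{proof}

\begin{lem}\label{lem:comp}
The kernel of $L:L^1_4\to L^1_3$ is $\Ran\pp$. Suppose that $\alpha_n\to1$, that $w_n\in L^1_4$ is bounded in $L^1$, and that $(\kappa_nD-L_{\alpha_n})w_n\to r$ in $L^1_3$. Then a subsequence of $w_n$ converges in $L^1_4$ to a solution of $-Lw=r$.
\end{lem}

\begin{proof}
By Corollary \ref{cor:stat} with $(k,q)=(0,3)$, the operator $B_1:L^1_4\to L^1_3$ is invertible. So $L=B_1+A$ is Fredholm of index $0$. Its range is closed and lies in $\ker\pp$. By the spectral gap, the range contains the dense subspace $\sH\cap\ker\pp$ of $\ker\pp$. Thus it has codimension $d+2$, and the kernel is exactly $\Ran\pp$.

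Since $A$ has finite rank, $Aw_n$ converges along a subsequence. Then $(\kappa_nD-B_{\alpha_n})w_n$ converges in $L^1_3$, and we write its limit as $-B_1w$. For $\varphi\in C_c^\infty$, Lemma \ref{lem:K} gives $(\kappa_nD-B_{\alpha_n})\varphi\to-B_1\varphi$. By Corollary \ref{cor:stat},
\[
\limsup_n\|w_n-\varphi\|_{L^1_4}\lesssim\|B_1(w-\varphi)\|_{L^1_3}\lesssim\|w-\varphi\|_{L^1_4}.
\]
Letting $\varphi\to w$, we get $w_n\to w$. Hence $-B_1w=r+Aw$.
\end{proof}

\subsection{A Gaussian energy estimate}
The drift $D$ is not skew-adjoint on $\sH$, but the operator
\[
J=D+\frac{|v|^2-d\en}{2\en}=M^{1/2}\Big(v\cdot\nabla_v+\frac d2\Big)M^{-1/2}
\]
is. The sum $\cT+\lambda J$ generates a unitary group on $\cH$, given by the characteristics above, which acts separately on each Fourier mode $\xi\in\mathbb Z^d$. Define a Fourier multiplier and a dissipation by
\[
\zeta=\min\{\max\{|\xi|,1\},1/\e\},\qquad\cD(Z)=\e^{-2}\|Z^\perp\|_\cH^2+\|\zeta Z\|_\cH^2 .
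\]
Note that $\cD(Z)\ge\|Z\|_\cH^2$.

\begin{prop}\label{prop:hypo}
For small $\e$ and $\lambda\le1$, there is a quadratic form with $\frac12\|Z\|_\cH^2\le\cE(Z)\le2\|Z\|^2_\cH$ that has the following property. If $Z\in C([0,T];\cH)$ and $S\in L^2(0,T;\cH)$ satisfy
\begin{equation}\label{Zeq}
(\partial_t+\cT+\lambda J)Z=\e^{-2}\Lt Z+S,\qquad\int\pp Z\dd x=0,
\end{equation}
then
\[
\ddt\cE(Z)+c\,\cD(Z)\lesssim\e^2\|S^\perp\|_\cH^2+\|\zeta^{-1}\pp S\|^2_\cH .
\]
\end{prop}

\begin{proof}
We treat each Fourier mode in the complex space $\sH$, and then sum with the weights $(1+|\xi|^2)^m$. Skew-adjointness and the spectral gap give
\begin{equation}\label{L2}
\ddt\|Z\|^2+\frac{2\mu_0}{\e^2}\|Z^\perp\|^2\le2\|S^\perp\|\|Z^\perp\|+2\|\pp S\|\|Z\| .
\end{equation}
This suffices for $\xi=0$, where $Z=Z^\perp$.

For $\xi\ne0$, let $V$ be the multiplication by $v\cdot\xi/|\xi|$. With $\delta_1>0$, define
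\[
\mathsf CZ=(V\pp Z)^\perp+\delta_1\av ZVM,\qquad\mathsf q(Z)=\operatorname{Re}\big[(VZ,\mathsf CZ)-(Z,\mathsf CVZ)\big].
\]
The operator $\mathsf C$ is a finite sum of terms $(\,\cdot\,,p_1M)p_2M$ with polynomials $p_1,p_2$. Its products on either side with $V$, $J$ and $\Lt$ are therefore bounded, uniformly in $\xi$ and $\e$.

Take first $Z=\varrho M+Z_1$ in $\Ran\pp$, with $\av{Z_1}=0$. Then
\[
\mathsf q(Z)\ge\|(VZ_1)^\perp\|^2+\delta_1\en|\varrho|^2-C\delta_1\big(|\varrho|+\|Z_1\|\big)\|Z_1\| .
\]
If $VZ_1\in\Ran\pp$, then $Z_1=0$. Indeed, the cubic term of $VZ_1/M$ must vanish, and a nonzero product of two linear forms is not a multiple of $|v|^2$ when $d\ge2$. So $\|(VZ_1)^\perp\|\ge c\|Z_1\|$, uniformly in $\xi$ by rotation invariance. Fixing $\delta_1$ small makes $\mathsf q$ positive definite on $\Ran\pp$. Hence, for all $Z\in\sH$,
\[
\mathsf q(Z)\ge c\|Z\|^2-C\|Z^\perp\|^2 .
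\]

By \eqref{Zeq},
\[
\ddt\operatorname{Im}(Z,\mathsf CZ)\le-\frac{|\xi|}\e\mathsf q(Z)+C\|Z\|\big(\e^{-2}\|Z^\perp\|+\|Z\|+\|S\|\big).
\]
Multiply by $\e\zeta^2/|\xi|$, which is at most $\e\zeta\le1$. For small $\e$, Young's inequality gives
\[
\ddt\Big[\frac{\e\zeta^2}{|\xi|}\operatorname{Im}(Z,\mathsf CZ)\Big]+c\zeta^2\|Z\|^2\lesssim\e^{-2}\|Z^\perp\|^2+\e^2\|S\|^2 .
\]
Add a small fixed multiple of this inequality to \eqref{L2}. Young's inequality and $\e\le\zeta^{-1}$ conclude the proof.
\end{proof}

\section{Nonlinear analysis}\label{sec:non}

In this section $A$ and $B_\alpha$ are those for $q=3$. We assume $\lambda\le1$, so that $\kappa\le\e^2$.

\begin{prop}\label{prop:main}
Let $\e,\lambda,\eta$ be small enough. Let $h\in C([0,T];E)\cap L^1(0,T;E_1)$ solve \eqref{BE}, with zero total mass and momentum and $\|h(0)\|_E\le\eta$. Then
\begin{gather}
\|h(t)\|_E\lesssim\eta\,e^{-\lambda t}\qquad(0\le t\le T),\label{main1}\\
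\int_0^T\big(\e^{-2}\|h^\perp\|_E^2+\|\zeta\pp h\|^2\big)\dd t\lesssim\eta^2(1+T).\label{main2}
\end{gather}
\end{prop}

\begin{proof}
\emph{Step 1: the slow mode.} Let $\phi=DG$. By \eqref{dil} and $Q_\alpha(G,G)=\kappa DG$,
\begin{equation}\label{eig}
2Q_\alpha(G,\phi)-\kappa D\phi=-\kappa\phi .
\end{equation}
The function $\phi$ has zero mass and momentum, and $\av{|v|^2\phi}=-2d\en+O(\kappa)$. We can therefore write
\[
h=a(t)\phi+\tih,\qquad\int\pp\tih\dd x=0 .
\]
By \eqref{BE} and \eqref{eig},
\begin{equation}\label{htilde}
(\partial_t+\cT+\lambda D)\tih=\e^{-2}L_\alpha\tih+R,
\end{equation}
where
\[
R=2\e^{-2}Q_\alpha(G-M,\tih)+\e^{-1}Q_\alpha(h,h)-(a'+\lambda a)\phi .
\]
Apply $\pp$ to \eqref{htilde}. By \eqref{bil}, each collision term gains a factor $\kappa$, and $\|\pp D\tih\|\lesssim\|\tih\|_E$. The integral in $x$ of $\pp(\partial_t+\cT)\tih$ vanishes, and this determines $a'+\lambda a$. We obtain
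\begin{equation}\label{macro}
|a'+\lambda a|+\|\pp(\partial_t+\cT)\tih\|\lesssim\lambda\big(\|\tih\|_E+\|h\|_E^2\big).
\end{equation}
With Proposition \ref{prop:G}, it follows that
\begin{equation}\label{R}
\|R\|_E\lesssim\|\tih\|_{E_1}+\e^{-1}\|h\|_E\|h\|_{E_1}.
\end{equation}

\emph{Step 2: the splitting.} Define $z\in C([0,T];\cH)$ by the linear equation
\[
(\partial_t+\cT+\lambda J)z=\e^{-2}\Lt z+\e^{-2}A(\tih-z),\qquad z(0)=0 .
\]
It is well posed, being a bounded perturbation of a unitary group. The difference $g=\tih-z$ solves
\begin{equation}\label{geq}
(\partial_t+\cT+\lambda D)g=\e^{-2}B_\alpha g+\e^{-2}(L_\alpha-\Lt)z+\lambda\frac{|v|^2-d\en}{2\en}z+R .
\end{equation}
Let $\chi$ be the Fourier projection onto $\{|\xi|\le1/\e\}$, and set
\[
Z=z+\chi\pp g,\qquad n=\|g\|_E+\|Z\|_\cH+|a| .
\]
Then $Z^\perp=z^\perp$ and $\chi Z=\chi(\tih-g^\perp)$. In particular $\int\pp Z\dd x=0$. Moreover,
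\[
\|z\|_\cH+\|\tih\|_E\lesssim\|Z\|_\cH+\|g\|_E,\qquad\|h\|_E\lesssim n,\qquad\|\tih\|_{E_1}+\|h\|_{E_1}\lesssim\|g\|_{E_1}+n .
\]
We work on a time interval where $n\le1$.

\emph{Step 3: the polynomial part.} Apply \eqref{damp} to \eqref{geq}, and use \eqref{defect} and \eqref{R}. The terms containing $\|g\|_{E_1}$ are $O(\e^{-1}\|g\|_{E_1})$, so they are absorbed for small $\e$. This leaves
\[
\ddt\|g\|_E+\frac c{\e^2}\|g\|_E\lesssim\frac\omega{\e^2}\|Z^\perp\|_\cH+\|Z\|_\cH+\frac{n^2}\e .
\]
Multiplying by $\|g\|_E$ and using Young's inequality,
\begin{equation}\label{gest}
\ddt\|g\|_E^2+\frac c{\e^2}\|g\|_E^2\lesssim(\omega^2+\e^2)\cD(Z)+n^4 .
\end{equation}

\emph{Step 4: the Gaussian part.} The function $\chi\pp g$ takes values in a finite-dimensional space. By \eqref{geq}, it is absolutely continuous in time. So $Z$ solves \eqref{Zeq} with
\[
S=\e^{-2}Ag+(\partial_t+\cT+\lambda J)\chi\pp g .
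\]
The time derivative does not contribute to $S^\perp$, and $|\xi|/\e\le\e^{-2}$ on the range of $\chi$. Hence $\|S^\perp\|_\cH\lesssim\e^{-2}\|g\|_E$.

At high frequencies, $\zeta^{-1}=\e$ and $(1-\chi)\pp S=\e^{-2}(1-\chi)\pp Ag$. At low frequencies we compute $\pp S$ from \eqref{Zeq} instead. Since $\pp\Lt=0$ and $\chi Z=\chi(\tih-g^\perp)$,
\[
\chi\pp S=\chi\pp\big[(\partial_t+\cT)\tih-\cT g^\perp+\lambda JZ\big].
\]
The first term is bounded by \eqref{macro}. The second involves only moments of order at most three, and $|\xi|\le\zeta$ on the range of $\chi$, so $\|\zeta^{-1}\chi\pp\cT g^\perp\|\lesssim\e^{-1}\|g\|_E$. Altogether,
\[
\e\|S^\perp\|_\cH+\|\zeta^{-1}\pp S\|_\cH\lesssim\e^{-1}\|g\|_E+\lambda\|Z\|_\cH+n^2 .
\]
For small $\lambda$, Proposition \ref{prop:hypo} now gives
\begin{equation}\label{Zest}
\ddt\cE(Z)+c\,\cD(Z)\lesssim\e^{-2}\|g\|_E^2+n^4 .
\end{equation}

\emph{Step 5: conclusion.} Let $Y=\cE(Z)+C_0\|g\|_E^2$. Choose $C_0$ so large that $C_0$ times the dissipation in \eqref{gest} absorbs the term $\e^{-2}\|g\|_E^2$ in \eqref{Zest}. Then choose $\e$ so small that $C_0(\omega^2+\e^2)\cD(Z)$ is absorbed in turn. Together with \eqref{macro}, we get, for some constant $\mu>0$,
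\begin{equation}\label{system}
Y'+2\mu Y+c\big(\cD(Z)+\e^{-2}\|g\|_E^2\big)\lesssim n^4,\qquad|a'+\lambda a|\lesssim\lambda\big(\sqrt Y+n^2\big).
\end{equation}
Here $n$ is comparable to $\sqrt Y+|a|$, and $n(0)\lesssim\eta$.

Let $4\lambda\le\mu$. Suppose that $n(t)\le\Lambda\eta e^{-\lambda t}$ on an interval $[0,t_1]$, where $\Lambda\eta\le1$. The first inequality in \eqref{system} gives
\[
\sqrt{Y(t)}\lesssim(\eta+\Lambda^2\eta^2)e^{-2\lambda t}.
\]
The second then gives
\[
e^{\lambda t}|a(t)|\lesssim\eta+(\eta+\Lambda^2\eta^2)\int_0^t\lambda e^{-\lambda s}\dd s\lesssim\eta+\Lambda^2\eta^2 .
\]
So $n(t)\le C_1(\eta+\Lambda^2\eta^2)e^{-\lambda t}$ on $[0,t_1]$. We may take $C_1\ge1$ independent of $\Lambda$ and such that $n(0)\le C_1\eta$. With $\Lambda=4C_1$ and $\eta\le\Lambda^{-2}$, the assumed bound is improved by a factor $2$. By continuity it holds on $[0,T]$, which proves \eqref{main1}.

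Finally, we have
\[
h^\perp=Z^\perp+g^\perp+a\phi^\perp,\qquad\pp h=\pp Z+(1-\chi)\pp g+a\pp\phi,
\]
and $\phi^\perp=(D(G-M))^\perp=O(\kappa)$. Integrating \eqref{system} in time gives \eqref{main2}.
\end{proof}

\section{Cauchy theory}\label{sec:cauchy}

\begin{proof}[Proof of Theorem \ref{theo:cauchy}]
Take $A$ and $B_\alpha$ for the exponent $q$ of $X$, and write \eqref{BE} as
\begin{equation}\label{BEB}
(\partial_t+\cT+\lambda D)h=\e^{-2}B_\alpha h+R(h),\qquad R(h)=\e^{-2}Ah+\cN(h).
\end{equation}

\emph{Local solutions.} On $[0,\tau]$, use the norm
\[
\nt h=\sup_t\|h\|_X+\mu_1\e^{-2}\int_0^\tau\|h\|_{X_1}\dd t .
\]
By \eqref{bil} and Proposition \ref{prop:G}, on the ball $\nt h\le3$ we have
\[
\int_0^\tau\|R(h_1)-R(h_2)\|_X\dd t\lesssim(\tau\e^{-2}+\e)\nt{h_1-h_2}.
\]
By \eqref{damp}, the solution of the damped equation with source $R$ has norm at most $2\|h(0)\|_X+2\int\|R\|_X$. So if $\|h(0)\|_X\le1$, and $\e$ and $\tau/\e^2$ are small, the contraction principle gives a unique solution in this ball. Any solution in $C_tX\cap L^1_tX_1$ with the same datum lies in the ball for a short time. This proves uniqueness in that class as long as $\|h\|_X\le1$.

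\emph{Global solutions.} While $\|h\|_X\le1$ we have
\begin{equation}\label{Nbound}
\|\cN(h)\|_X\lesssim\e^{-1}\|h\|_{X_1},
\end{equation}
and this term is absorbed in \eqref{damp} for small $\e$. Since $A$ maps $E$ to $X$, Proposition \ref{prop:main} yields
\[
\ddt\|h\|_X+\frac{\mu_1}{2\e^2}\|h\|_{X_1}\lesssim\e^{-2}\|h\|_E\lesssim\e^{-2}\eta\,e^{-\lambda t}.
\]
As $\|h\|_X\lesssim\|h\|_{X_1}$ and $\lambda\le1$, this implies, for small $\e$,
\[
\|h(t)\|_X\lesssim\eta e^{-\lambda t},\qquad\int_0^t\|h\|_{X_1}\dd s\lesssim\eta\big(1+\min\{t,1/\lambda\}\big).
\]
For small $\eta$ the norm $\|h\|_X$ thus stays below $\frac12$, and the solution is global.
\end{proof}

\section{Hydrodynamic limit}\label{sec:hydro}

Fix $T>0$. Constants may now depend on $T$ as well. We write $h=h_\e$, with fields $(\varrho_\e,u_\e,\theta_\e)$. These fields are bounded in $L^\infty(0,T;H^m)$.

\subsection{The microscopic part}

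\begin{lem}\label{lem:micro}
One has $\int_0^T\|h^\perp\|_{X_1}\dd t\lesssim\e^{1/2}$.
\end{lem}

\begin{proof}
Let $h^1$ be the part of $\pp h$ with frequencies $|\xi|\le\e^{-1/2}$, and let $h^0=h-h^1$. By \eqref{BE} and \eqref{bil}, $\pp(\partial_t+\cT)h=O(1)$ in $\cH$. Together with Lemma \ref{lem:Q}, this gives
\[
\|(\partial_t+\cT+\lambda D-\e^{-2}L_\alpha)h^1\|_X\lesssim\e^{-3/2}.
\]
So $h^0$ solves the damped equation with source $\e^{-2}Ah^0+\cN(h)+O(\e^{-3/2})$. By \eqref{damp} and \eqref{Nbound},
\[
\int_0^T\|h^0\|_{X_1}\dd t\lesssim\e^{1/2}+\int_0^T\|h^0\|_E\dd t .
\]
Now $\|h^0\|_E\lesssim\|h^\perp\|_E+\e^{1/2}\|\zeta\pp h\|$, so the last integral is $O(\e^{1/2})$ by \eqref{main2}. It remains to note that $h^\perp=(h^0)^\perp$.
\end{proof}

\subsection{The fluxes}
Set $\mathbf A=v\otimes v-\frac1d|v|^2\mathrm{Id}$ and $\mathbf b=\frac12(|v|^2-(d+2)\en)v$. The functions $\mathbf AM$ and $\mathbf bM$ lie in $\ker\pp$. Since $L$ commutes with orthogonal transformations,
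\begin{equation}\label{nugamma}
\begin{aligned}
-(\mathbf A_{ij}M,L^{-1}\mathbf A_{kl}M)_\sH&=\nu\big(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac2d\delta_{ij}\delta_{kl}\big),\\
-(\mathbf b_iM,L^{-1}\mathbf b_jM)_\sH&=\tfrac{d+2}2\gamma\,\delta_{ij},
\end{aligned}
\end{equation}
with $\nu,\gamma>0$. The mixed products vanish by parity.

\begin{lem}\label{lem:flux}
The functions $\e^{-1}\av{\mathbf Ah}$ and $\e^{-1}\av{\mathbf bh}$ are bounded in $L^2(0,T;H^m)$. Up to terms tending to $0$ in the sense of distributions,
\begin{align*}
\e^{-1}\av{\mathbf Ah}&=\en^2\big(u_\e\otimes u_\e-\tfrac1d|u_\e|^2\mathrm{Id}\big)-\nu\big(\nabla u_\e+\nabla u_\e^{\mathsf T}-\tfrac2d\dv u_\e\,\mathrm{Id}\big),\\
\e^{-1}\av{\mathbf bh}&=\tfrac{d+2}2\big(\en^3\theta_\e u_\e-\gamma\nabla\theta_\e\big).
\end{align*}
\end{lem}

\begin{proof}
These moments depend only on $h^\perp$, so the bounds follow from \eqref{main2}. Fix $\varphi\in C_c^\infty((0,T)\times\T^d)$ and write $[F]=\iint\varphi F\dd x\dd t$. The function $w_\e=\e^{-1}[h^\perp]$ belongs to $L^1_4$, and it is bounded in $L^1$ by \eqref{main2}. Multiplying \eqref{BE} by $\e\varphi$ and integrating, we get
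\begin{equation}\label{weq}
(\kappa D-L_\alpha)w_\e=\big[Q_1(\pp h,\pp h)-v\cdot\nabla_x\pp h\big]+o(1)\quad\text{in }L^1_3 .
\end{equation}
The error consists of three groups of terms:
\begin{itemize}
\item $\e[\partial_th]$, $\e\lambda[D\pp h]$, $\e^{-1}[L_\alpha\pp h]$ and $\e^{-1}[Q_\alpha(G-M,h)]$, which are $O(\e)$;
\item $[v\cdot\nabla_xh^\perp]$ and $[Q_\alpha(h^\perp,h+\pp h)]$, which tend to $0$ by Lemma \ref{lem:micro};
\item $[(Q_\alpha-Q_1)(\pp h,\pp h)]$, which tends to $0$ by Lemma \ref{lem:K}.
\end{itemize}

Write $\pp h=p_\e M$. Expanding $Q_1(e^{sp_\e}M,e^{sp_\e}M)=0$ to second order in $s$ gives $Q_1(\pp h,\pp h)=-\frac12L(p_\e^2M)$. Also,
\[
(v\cdot\nabla_x\pp h)^\perp=(\mathbf A:\nabla u_\e+\mathbf b\cdot\nabla\theta_\e)M .
\]
The bracket in \eqref{weq} stays bounded in a fixed finite-dimensional space. Apply Lemma \ref{lem:comp} along any subsequence on which it converges. Since $\pp w_\e=0$, we obtain
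\[
w_\e=\tfrac12\big[(p_\e^2M)^\perp\big]+L^{-1}\big[(\mathbf A:\nabla u_\e+\mathbf b\cdot\nabla\theta_\e)M\big]+o(1)\quad\text{in }L^1_4 .
\]
Now integrate against $\mathbf A$ and $\mathbf b$. Use \eqref{nugamma} and the Gaussian moments
\[
\tfrac12\av{\mathbf Ap_\e^2M}=\en^2\big(u_\e\otimes u_\e-\tfrac1d|u_\e|^2\mathrm{Id}\big),\qquad\tfrac12\av{\mathbf bp_\e^2M}=\tfrac{d+2}2\en^3\theta_\e u_\e .\qedhere
\]
\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem \ref{theo:hydro}]
Introduce
\[
\Pi_\e=\varrho_\e+\en\theta_\e,\qquad\Theta_\e=\theta_\e-\frac{2\Pi_\e}{(d+2)\en},\qquad U_\e=u_\e-\PP u_\e .
\]
Integrate \eqref{BE} against $1$, $v$ and $\frac12|v|^2$, and use \eqref{Gamma}. This gives two slow equations,
\begin{equation}\label{slow}
\partial_t\PP u_\e+\frac1{\en\e}\PP\Dv\av{\mathbf Ah}=\lambda\PP u_\e,\qquad
\frac{d+2}2\en^2\partial_t\Theta_\e+\frac1\e\dv\av{\mathbf bh}=\cJ_\e,
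\end{equation}
where $\cJ_\e=\lambda\big(d\en\Pi_\e-(1+\alpha)\Gamma(G+\frac\e2h,h)\big)$ is bounded in $L^\infty(0,T;H^m)$. It also gives the acoustic system
\begin{equation}\label{fast}
\e\partial_tU_\e+\nabla\Pi_\e=r_1,\qquad\e\partial_t\Pi_\e+c_1\dv U_\e=r_2,\qquad c_1=\tfrac{d+2}d\en,
\end{equation}
with
\[
r_1=\e\lambda U_\e-\en^{-1}(1-\PP)\Dv\av{\mathbf Ah},\qquad r_2=\tfrac2{d\en}\big(\e\cJ_\e-\dv\av{\mathbf bh}\big).
\]
By Lemma \ref{lem:flux}, both remainders are $O(\e)$ in $L^2(0,T;H^{m-1})$.

\emph{Compactness.} Along a subsequence, the fields converge weakly-$*$ in $L^\infty(0,T;H^m)$ to some $(\varrho,u,\theta)$. Let $\bm h$ be given by \eqref{pi} with these fields, and put $\Pi=\varrho+\en\theta$. By \eqref{slow}, the time derivatives of $\PP u_\e$ and $\Theta_\e$ are bounded in $L^2(0,T;H^{m-1})$. By the Arzel\`a--Ascoli theorem, these two functions converge in $C([0,T];H^{m-1})$. In the limit, \eqref{fast} gives $\dv u=0$ and $\nabla\Pi=0$. In particular $U_\e\rightharpoonup0$.

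\emph{The forcing and the Boussinesq relation.} By scaling and \eqref{theta}, a Maxwellian $\mathcal M$ of density $\varrho'$ and temperature $\en'$ has $\Gamma(\mathcal M,\mathcal M)=d\en\,\varrho'^2(\en'/\en)^{3/2}$, whatever its mean velocity. Differentiating at $M$ gives $2\Gamma(M,\bm h)=d\en(2\varrho+\frac32\en\theta)$. Therefore
\[
\cJ_\e\rightharpoonup\lambda_0d\en\big(\tfrac12\en\theta-\Pi\big).
\]
Since $\varrho$ has zero mean, $\Pi=\en\bar\theta$, where $\bar\theta=\int\theta\dd x$. Averaging the second equation of \eqref{slow} and passing to the limit gives $\bar\theta'=-\lambda_0\bar\theta$. By \eqref{energy0} and Proposition \ref{prop:G}, $\bar\theta(0)=0$. Hence $\Pi=0$, $\Theta_\e\to\theta$ and $\cJ_\e\rightharpoonup\frac d2\lambda_0\en^2\theta$.

\emph{The convection terms.} We use the argument of \cite{LM}. Since $U_\e$ is a gradient, \eqref{fast} implies
\begin{align*}
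c_1\Dv(U_\e\otimes U_\e)&=\tfrac12\nabla\big(c_1|U_\e|^2-\Pi_\e^2\big)-\e\partial_t(\Pi_\e U_\e)+\Pi_\e r_1+r_2U_\e,\\
c_1\dv(\Pi_\e U_\e)&=-\tfrac\e2\partial_t\big(c_1|U_\e|^2+\Pi_\e^2\big)+c_1U_\e\cdot r_1+\Pi_\e r_2 .
\end{align*}
So $\PP\Dv(U_\e\otimes U_\e)$ and $\dv(\Pi_\e U_\e)$ tend to $0$ in the sense of distributions. Every other term in the expansions of $u_\e\otimes u_\e$ and $\theta_\e u_\e$ contains one of the strongly convergent factors $\PP u_\e$ and $\Theta_\e$. Thus
\[
\PP\Dv(u_\e\otimes u_\e)\to\PP\Dv(u\otimes u),\qquad\dv(\theta_\e u_\e)\to u\cdot\nabla\theta .
\]
Inserting Lemma \ref{lem:flux} in \eqref{slow} now yields \eqref{NSF}. The initial values are the limits of $\PP u_\e(0)$ and $\Theta_\e(0)$, which are those stated.

\emph{Uniqueness.} The solutions considered are bounded, because $m>d/2$. The difference $w$ of two velocities satisfies
\[
\frac12\ddt\|w\|_{L^2}^2+\frac\nu\en\|\nabla w\|_{L^2}^2\le C\|w\|_{L^2}\|\nabla w\|_{L^2}+\lambda_0\|w\|^2_{L^2},
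\]
so $w=0$ by Gronwall's lemma. The equation for $\theta$ is then linear, and the same estimate applies. The limit is therefore unique, and the whole family converges. The convergence of $h_\e^\perp$ is Lemma \ref{lem:micro}.
\end{proof}

\appendix
\section{The homogeneous cooling state}\label{app}

\begin{proof}[Proof of Proposition \ref{prop:G}]
We use only Sections \ref{sec:coll} and \ref{sec:lin}. As in \cite{MM}, the energy balance divided by $\kappa$ determines the temperature. Fix $k$ and $q\ge3$, and put
\[
\|r\|_\kappa=\|r\|_{W^{k,1}_q}+\kappa^{-1}\|\pp r\| .
\]
We claim that for small $\kappa>0$ and $r\in W^{k,1}_q$ with $\av r=0$, the problem
\begin{equation}\label{linG}
(\kappa D-L_\alpha)w=r,\qquad\av w=0
\end{equation}
has a unique solution $w\in W^{k,1}_{q+1}$, and that $\|w\|_{W^{k,1}_{q+1}}\lesssim\|r\|_\kappa$.

\emph{The bound.} By Corollary \ref{cor:stat}, $\|w\|_{W^{k,1}_{q+1}}\lesssim\|r\|_{W^{k,1}_q}+\|w\|_{L^1}$. It is therefore enough to show that $\|w\|_{L^1}\lesssim\|r\|_\kappa$. If this fails, there are solutions with $\alpha_n\to1$, $\|w_n\|_{L^1}=1$ and $\|r_n\|_{\kappa_n}\to0$. By Lemma \ref{lem:comp}, a subsequence converges in $L^1_4$ to a nonzero $w\in\Ran\pp$, with fields $(0,u,\theta)$. The moments of \eqref{linG} are
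\[
\kappa_n^{-1}\av{vr_n}=-\av{vw_n},\qquad\kappa_n^{-1}\av{|v|^2r_n}=-2\av{|v|^2w_n}+2(1+\alpha_n)\Gamma(M,w_n).
\]
By the scaling of $\Gamma$ on Maxwellians, $2\Gamma(M,w)=\frac32d\en^2\theta$. In the limit the two identities read $0=-\en u$ and $0=-2d\en^2\theta+3d\en^2\theta$. So $w=0$, a contradiction.

\emph{Existence for the linear problem.} Problem \eqref{linG} is equivalent to
\[
w=(\kappa D-B_\alpha)^{-1}\big(r+Aw-\av wM\big),
\]
since integrating this equation in $v$ gives $\av w=\av r=0$. This is a finite-rank perturbation of the identity on $W^{k,1}_{q+1}$, and it is injective by the bound. The Fredholm alternative proves the claim.

\emph{The nonlinear problem.} The function $G=M+w$ is a steady state of unit mass exactly when $w$ solves \eqref{linG} with
\[
r=r_\alpha+Q_\alpha(w,w),\qquad r_\alpha=Q_\alpha(M,M)-\kappa DM .
\]
The function $r_\alpha$ has zero mass and momentum, and $\av{|v|^2r_\alpha}=\kappa^2d\en$ by \eqref{Gamma} and \eqref{theta}. Lemma \ref{lem:Q} then gives
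\[
\|r_\alpha\|_\kappa\lesssim\kappa,\qquad\|Q_\alpha(w_1,w_2)\|_\kappa\lesssim\|w_1\|_{W^{k,1}_{q+1}}\|w_2\|_{W^{k,1}_{q+1}} .
\]
The contraction principle provides a unique solution in a ball of $W^{k,1}_{q+1}$ whose radius does not depend on $\kappa$, and this solution is $O(\kappa)$. The case $(k,q)=(0,3)$ defines $r_0$. It also shows that the solutions for different $(k,q)$ coincide for small $\kappa$. Integrating the equation against $v$ gives $\av{vG}=0$.
\end{proof}

\end{document}
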